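# Testing for unspanned stochastic volatility at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether shocks to volatility are spanned by shocks to prices, given $n$ equidistant observations of a multivariate price process on a fixed interval. Existing estimators of volatility of volatility and of leverage resolve the variance of an unspanned component down to the order $n^{-1/4}$. We show that the minimax detection rate is $n^{-1/2}$, although volatility is latent and its loadings on the prices are unknown stochastic processes. Our statistic is built from squared determinants of increments of local price averages and spot volatility estimators. Its bias is removed by local quarticity and by an extrapolation over two window lengths. A feasible central limit theorem gives a test with asymptotically exact level, and the matching lower bound is obtained from smooth diffusion models.

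## 1. Introduction

A basic question about a continuous-time price model is whether its volatility has a source of randomness of its own. Suppose that $d$ log prices or yields follow

$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dB_s, \tag{1.1}$$

where $B$ is a $q$-dimensional Brownian motion and $c=\sigma\sigma^\top$ is invertible. Let $v=c^{11}$. After a linear change of coordinates, this is the spot variance of any given portfolio. If $v$ is an Itô process driven by $B$, regressing its increments on those of $X$ gives

$$v_t=v_0+\int_0^t\nu_s\,ds+\int_0^t b_s^\top dX_s+\int_0^t\eta_s^\top dB_s,\qquad \sigma_s\eta_s=0. \tag{1.2}$$

The last integral is the part of variance risk which is orthogonal to the prices. We call volatility *spanned* if $\eta\equiv0$, and we measure departures from this hypothesis by

$$U=\int_0^1u_t\,dt,\qquad u_t=\det(c_t)\,|\eta_t|^2 .$$

Here $u_t$ is the determinant of the spot covariance matrix of $(X,v)$. For one asset with volatility of volatility $\tau$ and leverage correlation $\rho$, we have $u=v\tau^2(1-\rho^2)$.

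This hypothesis separates two families of models. Volatility is spanned in local volatility models, in the complete models of Hobson and Rogers [6] and in the path-dependent diffusion models of Guyon and Lekeufack [5]. It is unspanned in the Heston model with $|\rho|<1$. For interest rates the question was raised by Collin-Dufresne and Goldstein [2], and Andersen and Benzoni [1] examined it with intraday data within affine models.

Nonparametric work has approached the problem from two sides. On one side, Vetter [20] estimates integrated volatility of volatility from squared increments of spot volatility estimators, and removes their estimation noise by subtracting local quarticity. Leverage is estimated from similar increments in [21] and [12], and [15] is a recent treatment of both quantities under jumps. These estimators converge at best at the rate $n^{-1/4}$, which is optimal for volatility of volatility [7]. Their asymptotic variances do not vanish when $\eta\equiv0$, so a test derived from them needs $U$ to be at least of order $n^{-1/4}$. There are also tests for much smaller null hypotheses, namely for local volatility [17] and for the absence of any Brownian part in volatility [14].

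On the other side, the rank of a spot covariance matrix can be tested through determinants of increments [9, 10] or through eigenvalues [18]; see also [19]. In these papers all components of the process are observed. Fissler and Podolskij [3] allow for additive noise and establish consistency against fixed alternatives. In our problem the decisive component $v$ is latent, and its estimation error is a function of the same increments which drive the prices. To our knowledge, it has not been known how small an unspanned component can be detected.

We show that the answer is $n^{-1/2}$. We take the bias-corrected squared increments of [20] and place them inside a determinant, which cancels the spanned part of volatility path by path. The window over which spot volatility is estimated can then grow from $n^{1/2}$ to $n^{2/3}$ observations. A second bias remains, caused among other things by the movement of $b$ within a window. It is of order $n^{-1/3}$, far above the signal we want to detect, but an extrapolation over two window lengths removes it. The lower bound shows that random movements of $b$ are also what rules out a faster rate.

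Section 2 contains the estimator and its limit theory. The tests and the lower bound follow in Section 3, and Section 4 concludes. The proofs are collected in the Appendix.

## 2. Main results

We begin with the regularity conditions. Fix $K\ge1$. A real process has *depth* $0$ if it is progressively measurable and bounded by $K$. It has depth $j+1$ if it is bounded by $K$ and of the form

$$Y_t=Y_0+\int_0^tY^{(0)}_s\,ds+\sum_{\alpha=1}^q\int_0^tY_s^{(\alpha)}\,dB^\alpha_s$$

with coefficients $Y^{(0)},\dots,Y^{(q)}$ of depth $j$.

**Assumption 2.1.** Equations (1.1) and (1.2) hold on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ on which $B$ is a standard $(\mathcal F_t)$-Brownian motion. All entries of $a,\sigma,\nu,b,\eta$ have depth $3$, and the smallest eigenvalue of $c_t$ is at least $1/K$.

We write $\mathcal P(K)$ for the class of these models. Statements about a fixed model extend by localisation to any model in which $a$ and $\sigma$ are smooth functions of a smooth diffusion that stays in an open state space on which $c$ is invertible. For this it suffices to multiply the coefficients of the diffusion by a smooth cut-off.

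We observe $X_{i/n}$, $i=0,\dots,n$, and set $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$. For a window of $k$ observations, let $h=k/n$ and

$$\bar X_{i,k}=\frac1k\sum_{r=0}^{k-1}X_{(i+r)/n},\qquad \hat v_{i,k}=\frac nk\sum_{r=1}^k(\Delta^n_{i+r}X^1)^2 .$$

Put $m=d+1$ and $i_l=i+2(l-1)k$ for $l=1,\dots,m$. From $m$ consecutive pairs of windows we form

$$x_l=\bar X_{i_l+k,k}-\bar X_{i_l,k},\qquad y_l=\hat v_{i_l+k,k}-\hat v_{i_l,k},\qquad Q_l=\frac{2n^2}{3k^2}\sum_{r=1}^{2k}(\Delta^n_{i_l+r}X^1)^4 .$$

As in [20], $Q_l$ estimates the variance $4v^2/k$ of the estimation error in $y_l$. Let $D$ be the determinant of the matrix with rows $(x_l^\top,y_l)$, and expand it along the last column as $D=\sum_lM_ly_l$. Our basic quantity is

$$\zeta(i,k)=\frac{D^2-\sum_{l=1}^mM_l^2Q_l}{\kappa h^m},\qquad \kappa=m!\,(2/3)^m. \tag{2.1}$$

For one asset, $D=x_1y_2-x_2y_1$ and the correction is $x_2^2Q_1+x_1^2Q_2$.

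The determinant does not change if $y_l$ is replaced by $y_l-b_{i/n}^\top x_l$, so $b$ need not be estimated. For spanned volatility this replacement reduces the signal in $y_l$ from order $h^{1/2}$ to order $h$, while the estimation error is of order $k^{-1/2}$. The two are balanced by the choice

$$k_n\sim\theta n^{2/3},\qquad\theta>0,$$

which we make from now on. Windows of this order also occur in [3]. Let $\mathbb E_t$ denote conditional expectation given $\mathcal F_t$.

**Lemma 2.2.** *Let Assumption 2.1 hold, and let $k\in\{k_n,2k_n\}$, $t=i/n$ and $t+2mh\le1$. There is an $\mathcal F_t$-measurable variable $\Gamma_t$, not depending on $k$, such that for all $p\geq1$*

$$\big|\mathbb E_t[\zeta(i,k)]-u_t-h\Gamma_t\big|\le C(h|\eta_t|+h^2),\qquad \mathbb E_t|\zeta(i,k)|^p\le C_p(|\eta_t|^2+h)^p .$$

*The constants are uniform over $\mathcal P(K)$.*

The bias $h\Gamma_t$ is linear in $h$, so it can be eliminated without being estimated. We use a two-scale combination in the spirit of [22] and [13]. Let $\delta_n=4mk_n/n$, $t_j=j\delta_n$ and $J=\lfloor1/\delta_n\rfloor$, and define

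$$\xi_j=2\zeta(nt_j,k_n)-\zeta(nt_j,2k_n),\qquad \hat U_n=\delta_n\sum_{j=0}^{J-1}\xi_j,\qquad \hat S_n^2=\delta_n^2\sum_{j=0}^{J-1}\xi_j^2 .$$

The first theorem says that $\hat U_n$ has small relative error as soon as $U$ is large compared with $n^{-1/2}$.

**Theorem 2.3.** *For every $\varepsilon\in(0,1)$ there is a constant $L$ such that, for all large $n$,*

$$\sup_{\mathbb P\in\mathcal P(K)}\mathbb P\Big(|\hat U_n-U|+\hat S_n>\varepsilon U+Ln^{-1/2}\Big)\le\varepsilon .$$

No pointwise lower bound on $|\eta|$ is needed, so the unspanned factor may be active on a short and random part of the interval only. For spanned volatility we obtain the limit distribution.

**Theorem 2.4.** *Let Assumption 2.1 hold with $\eta\equiv0$. There is an almost surely positive random variable $\Sigma$ such that*

$$\sqrt n\,\hat U_n\xrightarrow{\ \mathcal L\text{-}(s)\ }\sqrt\Sigma\,\mathcal N,\qquad n\hat S_n^2\xrightarrow{\ \mathbb P\ }\Sigma,$$

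*where $\mathcal N$ is standard normal and independent of $\mathcal F$, and the first convergence is $\mathcal F$-stable in law. In particular, $\hat U_n/\hat S_n$ is asymptotically standard normal.*

**Remark 2.5.** The estimator has only about $n^{1/3}$ summands, yet it converges at the rate $n^{-1/2}$ when $\eta\equiv0$, because each $\xi_j$ is then of order $n^{-1/3}$. This does not contradict [7], whose bound concerns a non-degenerate independent volatility factor.

## 3. Tests for spanned volatility

Let $z_{1-\alpha}$ be the standard normal quantile, and reject the hypothesis $\eta\equiv0$ if $\hat U_n>z_{1-\alpha}\hat S_n$. This test does not require knowledge of $K$.

**Corollary 3.1.** *The test has asymptotic level $\alpha$ for every model in $\mathcal P(K)$ with $\eta\equiv0$. If $\sqrt n\,r_n\to\infty$, then*

$$\sup_{\mathbb P\in\mathcal P(K)}\mathbb P\big(\hat U_n\le z_{1-\alpha}\hat S_n,\ U\ge r_n\big)\to0 .$$

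The first claim is Theorem 2.4. The second follows from Theorem 2.3, applied with any $\varepsilon\le1/(2+2|z_{1-\alpha}|)$. The next result shows that no test can improve on this order.

**Theorem 3.2.** *Let $q\ge d+2$. There is a constant $K_0$ with the following property. For every $\varepsilon>0$ there are $r>0$, a model $\mathbb P_0\in\mathcal P(K_0)$ with $\eta\equiv0$, and models $\mathbb P_n\in\mathcal P(K_0)$ such that, for all large $n$:*

*(a) $\mathbb P_n(U\ge rn^{-1/2})\ge1-\varepsilon$;*

*(b) the laws of $(X_{i/n})_{i\le n}$ under $\mathbb P_0$ and $\mathbb P_n$ are within total variation distance $\varepsilon$.*

To combine the two bounds, define the minimax risk

$$R_n(r)=\inf_\phi\Big\{\sup_{\mathbb P\in\mathcal P(K)}\mathbb P(\phi=1,\,U=0)+\sup_{\mathbb P\in\mathcal P(K)}\mathbb P(\phi=0,\,U\ge r)\Big\},$$

where the infimum is over all tests based on the observations.

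**Corollary 3.3.** *Let $q\ge d+2$ and $K\ge K_0$. Then $R_n(r_n)\to0$ if $\sqrt n\,r_n\to\infty$, and $R_n(r_n)\to1$ if $\sqrt n\,r_n\to0$.*

For the first claim, apply Theorem 2.3 to the test which rejects when $\hat U_n>r_n/3$. For the second, Theorem 3.2 gives $R_n(r_n)\ge1-2\varepsilon$ for large $n$.

**Remark 3.4.** The null model in Theorem 3.2 does not depend on $n$, and its coefficients are infinitely smooth. Stronger smoothness assumptions therefore cannot improve the rate. In this model the loading $b$ is moved by a Brownian motion of its own, which the hypothesis $\eta\equiv0$ permits. We make no claim about the optimal rate for the narrower hypothesis that all coefficients are functionals of the price path.

## 4. Conclusion

We have determined the rate at which an unspanned volatility factor can be detected from high-frequency prices. It is $n^{-1/2}$, the square of the rate at which volatility of volatility can be estimated in general. It is attained in every fixed dimension by an explicit statistic with a standard normal limit under the null.

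The results are asymptotic and concern continuous prices without microstructure noise. We have not optimised the constant in the rate or the depth required in Assumption 2.1, and we have not studied finite samples. Since the number of blocks grows only like $n^{1/3}$, a version with overlapping blocks is likely to be preferable in practice.

## Appendix

In A.1–A.3, constants depend only on $d,q,K,\theta$ and on indicated subscripts. We use repeatedly that

$$h\asymp n^{-1/3},\qquad k^{-1/2}\asymp h,\qquad n^{-1/2}\asymp h^{3/2},\qquad u_t\asymp|\eta_t|^2 .$$

### A.1. Proof of Lemma 2.2

For an $\mathcal F_t$-measurable $y\ge0$, write $Z=O(y)$ if $\mathbb E_t|Z|^p\le C_py^p$ for all $p\ge1$. The process $\tilde B_\tau=h^{-1/2}(B_{t+h\tau}-B_t)$ is a Brownian motion independent of $\mathcal F_t$. Let $\Theta_t$ collect the values at time $t$ of $a,\sigma,\nu,b,\eta$, of their coefficients, and of the coefficients of these.

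We call a variable $F(\Theta_t,\tilde B)=O(1)$ *even* if it is unchanged when $\tilde B$ is replaced by $-\tilde B$, and *odd* if it changes sign. Odd variables have conditional mean zero.

For $Y$ of depth $3$ and $0\le\tau\le2m$, iterating the Itô representation and using the Burkholder inequality gives

$$Y_{t+h\tau}=Y_t+h^{1/2}Y^{[1]}_\tau+hY^{[2]}_\tau+O(h^{3/2}), \tag{A.1}$$

where

$$Y^{[1]}_\tau=\sum_{\alpha\ge1}Y_t^{(\alpha)}\tilde B^\alpha_\tau\ \text{ is odd},\qquad Y^{[2]}_\tau=Y^{(0)}_t\tau+\sum_{\alpha,\gamma\ge1}(Y^{(\alpha)})^{(\gamma)}_t\int_0^\tau\tilde B^\gamma d\tilde B^\alpha\ \text{ is even}.$$

Let $\Phi_l(\tau)=(1-|\tau-2l+1|)^+$, so that $\int\Phi_l=1$ and $\int\Phi_l^2=2/3$. Put $\phi_l=-\Phi_l'$. In integrals over calendar time $s$, both functions are evaluated at $(s-t)/h$.

*Step 1: the price columns.* Summation by parts gives $x_l=\sum_r\Phi_l(r/k)\Delta^n_{i+r}X$. Hence

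$$x_l=\int\Phi_l\,dX+O(h^{1/2}/k)=h^{1/2}\big(x_l^0+h^{1/2}x_l^1+O(h)\big), \tag{A.2}$$

where $x_l^0=\sigma_t\int\Phi_l\,d\tilde B$ is odd and $x_l^1=a_t+\int\Phi_l\,\sigma^{[1]}d\tilde B$ is even. It follows that

$$M_l=h^{d/2}\big(M_l^0+h^{1/2}M_l^1+O(h)\big).$$

Here $M^0_l$ is the cofactor formed from the $x^0_{l'}$, $l'\ne l$. It has the parity of $d$, and $M_l^1$ has the opposite parity.

*Step 2: the signal in the last column.* Let $\underline s=\lfloor ns\rfloor/n$. By Itô's formula,

$$y_l=\int\Phi_l\,dv+e_l,\qquad e_l=\frac2h\int\phi_l\,(X^1_s-X^1_{\underline s})\,dX^1_s .$$

By (1.2), (A.1) and the first identity in (A.2),

$$\int\Phi_l\,dv-b_t^\top x_l=\int\Phi_l\big(\nu_s\,ds+(b_s-b_t)^\top dX_s+\eta_s^\top dB_s\big)+O(h^{5/2})=h^{1/2}g_l+hr_l^0+h^{3/2}r_l^1+O(h^2),$$

where

$$g_l=\eta_t^\top\!\int\Phi_l\,d\tilde B,\qquad r_l^0=\nu_t+\int\Phi_l\,(\sigma_t^\top b^{[1]}+\eta^{[1]})^\top d\tilde B,$$

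$$r_l^1=\int\Phi_l\,(\nu^{[1]}+a_t^\top b^{[1]})\,d\tau+\int\Phi_l\,\big(\sigma_t^\top b^{[2]}+(\sigma^{[1]})^\top b^{[1]}+\eta^{[2]}\big)^\top d\tilde B .$$

Thus $g_l=O(|\eta_t|)$ and $r_l^1$ are odd, and $r_l^0$ is even.

*Step 3: the estimation error.* Let $\varsigma^\top$ be the first row of $\sigma$, so that $|\varsigma|^2=v$. Put $N_r=\sqrt n\,\Delta^n_{i+r}B$ and $\varsigma_{(r)}=\varsigma_{(i+r-1)/n}$, and let $\phi_{l,r}$ be the value of $\phi_l$ on the corresponding sampling interval.

In $e_l$, replace $X^1_s-X^1_{\underline s}$ by $\varsigma_{\underline s}^\top(B_s-B_{\underline s})$, and replace $a^1_s,\varsigma_s$ by their values at $\underline s$. The integrands change by $O(1/n)$, so $e_l$ changes by $O(h^{-1/2}/n)=O(h^{5/2})$. The $ds$-integral is now a sum of $2k$ martingale differences of size $O(h^{-1}n^{-3/2})$, and is also $O(h^{5/2})$. Therefore

$$e_l=\frac1k\sum_r\phi_{l,r}\,\varsigma_{(r)}^\top(N_rN_r^\top-I)\varsigma_{(r)}+O(h^{5/2}).$$

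By (A.1), $\varsigma_{(r)}\varsigma_{(r)}^\top$ equals $\varsigma_t\varsigma_t^\top$, plus $h^{1/2}$ times an odd matrix, plus $O(h)$. All three terms are $\mathcal F_{(i+r-1)/n}$-measurable. With $\varrho=n/k^{3/2}\asymp1$, so that $k^{-1/2}=\varrho h$, the Burkholder inequality gives

$$e_l=\varrho h\,(e_l^0+h^{1/2}e_l^1)+O(h^2),\qquad e_l^0=k^{-1/2}\sum_r\phi_{l,r}\big((\varsigma_t^\top N_r)^2-v_t\big),$$

where $e_l^0$ is even and $e_l^1$ is odd.

Similarly, $n^2(\Delta^n_{i+r}X^1)^4=(\varsigma_{(r)}^\top N_r)^4+O(n^{-1/2})$. Replacing $(\varsigma_{(r)}^\top N_r)^4$ by its conditional mean $3|\varsigma_{(r)}|^4$ changes $kQ_l$ by $O(k^{-1/2})$. Hence, with an odd $Q_l^1$,

$$Q_l=\varrho^2h^2\big(4v_t^2+h^{1/2}Q_l^1+O(h)\big).$$

*Step 4: the determinant.* Set $z_l^j=r_l^j+\varrho e_l^j$ for $j=0,1$. Since $\sum_lM_lx_l=0$, we have $D=\sum_lM_l(y_l-b_t^\top x_l)$. The previous steps give

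$$h^{-m/2}D=G+h^{1/2}(A+G')+hA'+O(h|\eta_t|+h^{3/2}),$$

where

$$G=\sum_lM_l^0g_l,\quad G'=\sum_lM_l^1g_l,\quad A=\sum_lM_l^0z_l^0,\quad A'=\sum_l(M_l^1z_l^0+M_l^0z_l^1).$$

Both $G$ and $G'$ are $O(|\eta_t|)$. The variables $A$ and $G'$ have the parity of $d$, while $G$ and $A'$ have the opposite parity. Squaring and subtracting the correction yields

$$\kappa\,\zeta(i,k)=G^2+h\Psi+h^{1/2}\Omega_1+h^{3/2}\Omega_2+O(h|\eta_t|+h^2). \tag{A.3}$$

Here $\Omega_1=2G(A+G')=O(|\eta_t|)$ and $\Omega_2$ are odd, and

$$\Psi=A^2-4\varrho^2v_t^2\sum_l(M_l^0)^2$$

is even. This proves the moment bound of the lemma.

*Step 5: the conditional mean.* Since $\sigma_t\eta_t=0$, the variable $G$ is the determinant of $m$ conditionally independent centred Gaussian rows with covariance $\frac23\operatorname{diag}(c_t,|\eta_t|^2)$. Hence $\mathbb E_tG^2=\kappa u_t$.

It remains to compute $\mathbb E_t\Psi$. Given $\mathcal F_t$, the variables $M_l^0$ and $e_l^0$ are independent, and $\mathbb E_t(e_l^0)^2=4v_t^2$. For $l\ne l'$, reversing the increments of $\tilde B$ on $[2l-2,2l]$ changes the sign of $M^0_lM^0_{l'}e^0_le^0_{l'}$, so this product has mean zero. The terms with $\varrho^2$ therefore cancel exactly in $\mathbb E_t\Psi$.

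For the mixed terms let $F=M_l^0M_{l'}^0r_l^0$. Gaussian integration by parts gives

$$\mathbb E_t\big[F\big((\varsigma_t^\top N_r)^2-v_t\big)\big]=\mathbb E_t[\partial_r^2F],$$

where $\partial_r$ is the derivative along the shift of $\tilde B$ with density $\sqrt k\,\varsigma_t1_{((r-1)/k,\,r/k]}$. This shift has total variation $O(k^{-1/2})$. Applied to the single and double integrals in $x^0$ and $r^0$, the operator $\partial_r$ therefore gives $O(k^{-1/2})$, and $\partial_r^2$ gives $O(1/k)$. Thus $\partial_r^2F=O(1/k)$, and summing over $r$ shows that $\mathbb E_t[Fe^0_{l'}]=O(k^{-1/2})=O(h)$. We obtain

$$\mathbb E_t\Psi=\kappa\Gamma_t+O(h),\qquad \Gamma_t=\kappa^{-1}\,\mathbb E_t\Big(\sum_lM_l^0r_l^0\Big)^2. \tag{A.4}$$

The last expression is the mean of a fixed functional of $\Theta_t$ and a standard Brownian motion, so it does not depend on $k$. Taking conditional expectations in (A.3) finishes the proof. ∎

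### A.2. Proof of Theorem 2.3

Put $h=k_n/n$, $\bar U=U+h^{3/2}$ and $U_n=\delta_n\sum_{j<J}u_{t_j}$. All probability bounds below are uniform over $\mathcal P(K)$.

*Step 1: the supremum of $u$.* By Kolmogorov's criterion, $\Lambda=1+\sup_{s\ne t}|\eta_t-\eta_s|/|t-s|^{1/3}$ satisfies $\mathbb E\Lambda\le C$. Let $\eta^*=\sup_t|\eta_t|\le C$. Then $|\eta|\ge\eta^*/2$ on an interval of length at least $(\eta^*/\Lambda)^3/C$, so $(\eta^*)^5\le C\Lambda^3U$. With probability at least $1-\varepsilon/4$ we thus have

$$\sup_tu_t\le C_\varepsilon\bar U^{2/5},\qquad\text{and hence}\qquad h\sup_tu_t\le C_\varepsilon h^{1/10}\bar U. \tag{A.5}$$

*Step 2: the Riemann sum.* Let $w_s=t_{j+1}-s-\delta_n/2$ on $[t_j,t_{j+1})$. Integration by parts gives

$$U-U_n=\int_{t_J}^1u_s\,ds+\frac{\delta_n}2(u_{t_J}-u_0)+\int_0^{t_J}w_su^{(0)}_s\,ds+N,\qquad N=\sum_{\alpha\geq1}\int_0^{t_J}w_su_s^{(\alpha)}dB^\alpha_s .$$

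The first two terms are controlled by (A.5). The function $w$ integrates to zero over each block, and $u^{(0)}$ is an Itô process with bounded coefficients. So the third term has $L^1$ norm at most $Ch^{3/2}$.

Since $|u^{(\alpha)}|\le C|\eta|$ for $\alpha\ge1$, we have $\langle N\rangle\le Ch^2U$. Apply the exponential inequality $\mathbb P(|N|>\gamma\langle N\rangle/2+x/\gamma)\le2e^{-x}$ with $\gamma=h^{-7/4}$ and $x=h^{-1/4}$. It shows that $|N|\le Ch^{1/4}U+h^{3/2}$ with probability tending to one.

For large $n$ there is therefore an event $E_n$ of probability at least $1-\varepsilon/2$ on which (A.5) holds and

$$|U_n-U|\le C_\varepsilon(h^{1/10}\bar U+h^{3/2}). \tag{A.6}$$

In particular, $U_n\le C_\varepsilon\bar U$ on $E_n$.

*Step 3: bias and fluctuations.* The terms with $\Gamma_{t_j}$ cancel in $\xi_j$, so Lemma 2.2 gives $|\mathbb E_{t_j}\xi_j-u_{t_j}|\le C(h|\eta_{t_j}|+h^2)$. Let $\mathcal M=\delta_n\sum_j(\xi_j-\mathbb E_{t_j}\xi_j)$ and $\mathcal A=\delta_n^2\sum_j\mathbb E_{t_j}\xi_j^2$. On $E_n$,

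$$|\hat U_n-U_n-\mathcal M|\le C(hU_n^{1/2}+h^2)\le C_\varepsilon h^{1/4}\bar U, \tag{A.7}$$

$$\mathcal A\le C\big(hU_n\sup_tu_t+h^3\big)\le C_\varepsilon(h\bar U^{7/5}+h^3).$$

Stop all sums just before the predictable partial sums of $\mathcal A$ exceed $y$. Chebyshev's inequality then gives

$$\mathbb P(|\mathcal M|+\hat S_n>x,\ \mathcal A\le y)\le8y/x^2 .$$

We apply this on each of the events $\{2^i\le\bar Uh^{-3/2}<2^{i+1}\}$, $i\ge0$, and obtain

$$\mathbb P\Big(E_n,\ |\mathcal M|+\hat S_n>\frac\varepsilon2\bar U+L'h^{3/2}\Big)\le C_\varepsilon\sum_{i\ge0}\frac{2^{7i/5}h^{1/10}+1}{(\varepsilon2^{i-1}+L')^2}.$$

By dominated convergence, the right-hand side is at most $\varepsilon/2$ for large $L'$. Together with (A.6), (A.7) and $h^{3/2}\asymp n^{-1/2}$, this proves the theorem. ∎

### A.3. Proof of Theorem 2.4

Let $h=k_n/n$, and write $\Psi_{j,k}$ for the variable $\Psi$ at time $t_j$ and window length $k$. As $\eta\equiv0$, (A.3) and (A.4) give

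$$\xi_j=h\Xi_j+h^{3/2}\Omega_j'+O(h^2),\qquad \Xi_j=\frac2\kappa(\Psi_{j,k_n}-\Psi_{j,2k_n}),$$

where $\Omega'_j$ is odd, $\Xi_j$ is even and $\mathbb E_{t_j}\Xi_j=O(h)$. Consequently,

$$\sqrt n\,\hat U_n=\sum_j\chi_j+O_{\mathbb P}(h^{1/2}),\qquad \chi_j=\sqrt n\,\delta_nh\,(\Xi_j-\mathbb E_{t_j}\Xi_j),$$

and $n\hat S_n^2=\sum_j\chi_j^2+O_{\mathbb P}(h^{1/2})$.

The variable $\Xi_j$ is a fixed polynomial in $\Theta_{t_j}$, $\varrho$, finitely many fixed single and double integrals of $\tilde B$, and the matrices $k_n^{-1/2}\sum_r(N_rN_r^\top-I)$ summed over each of the $4m$ windows of the block. By the classical central limit theorem, these matrices converge stably to independent Gaussian matrices which are independent of $\tilde B$. All moments are bounded. Hence $\operatorname{Var}_{t_j}(\Xi_j)=F_n(\Theta_{t_j})$ for polynomials $F_n$ which converge locally uniformly to a polynomial $F$.

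This limit is positive at every $\Theta_t$. Indeed, the Gaussian limit of $k_n^{-1/2}\sum_r((\varsigma_t^\top N_r)^2-v_t)$ over the last window enters only $\Psi_{j,2k_n}$. It does so quadratically, and the leading coefficient is a non-zero multiple of $(M_m^0)^2$, which is almost surely positive.

Since $\Theta$ is continuous and $n\delta_nh^2\to4m\theta^3$, we get for every $t\le1$

$$\sum_{t_{j+1}\le t}\mathbb E_{t_j}\chi_j^2\xrightarrow{\ \mathbb P\ }4m\theta^3\int_0^tF(\Theta_s)\,ds,\qquad \sum_j\mathbb E\chi_j^4\le Ch\to0 .$$

Let $\Sigma$ be the first limit at $t=1$. The two relations also give $\sum_j\chi_j^2\to\Sigma$ in probability.

By Jacod's theorem ([8], or [11, Theorem IX.7.28]), they imply the asserted stable convergence provided that $\mathbb E_{t_j}[\chi_j(N_{t_{j+1}}-N_{t_j})]=0$ whenever $N$ is a component of $B$ or a bounded martingale orthogonal to $B$. In the first case this holds because $\chi_j$ is even. In the second case it holds because $\chi_j$ is a stochastic integral with respect to $B$ over $[t_j,t_{j+1}]$. ∎

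### A.4. Proof of Theorem 3.2

Write $\mathcal H(\mu,\mu')=1-\int\sqrt{d\mu\,d\mu'}$. This is half the squared Hellinger distance. It is jointly convex and does not increase under measurable maps. We need a known chain rule (compare [11, Section V.4]), and include its short proof.

**Lemma A.1.** *Let $P$ and $Q$ be laws of $(Y_0,\dots,Y_N)$ with the same law of $Y_0$. Let $\mathcal H_i$ be the value of $\mathcal H$ for their conditional laws of $Y_i$ given the past. Then $\|P-Q\|_{TV}\le4(\mathbb E_P\sum_i\mathcal H_i)^{1/2}$.*

*Proof.* Let $Z_i$ be the product of the first $i$ densities of the absolutely continuous parts of the kernels of $Q$ with respect to those of $P$. Then $Z$ is a $P$-supermartingale, the conditional mean of $\sqrt{Z_i}$ is $\sqrt{Z_{i-1}}(1-\mathcal H_i)$, and $\|P-Q\|_{TV}\le\mathbb E_P(1-Z_N)^+$.

Let $T$ be the first $i$ with $|\sqrt{Z_i}-1|>1/2$, or $N$ if there is none. Then $(1-Z_N)^+\le2|\sqrt{Z_T}-1|$, and

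$$\mathbb E_P(\sqrt{Z_T}-1)^2\le2\big(1-\mathbb E_P\sqrt{Z_T}\big)\le3\,\mathbb E_P\sum_i\mathcal H_i .$$

The Cauchy–Schwarz inequality completes the proof. ∎

*The models.* It suffices to treat $d=1$, since further prices can be taken to be independent Brownian motions. Let $W,W',W''$ be components of $B$, and let $f(x)=1+\frac12\sin x$. Let $\chi$ be smooth with bounded derivatives, with $\chi(x)=x$ on $[-1,1]$ and $|\chi(x)|\le\min(|x|,2)$. For $\vartheta\in(0,1]$ and $\lambda\in[0,1]$, consider

$$dX_t=f(V_t)\,dW_t,\qquad dV_t=\beta_t\,dX_t+\lambda\,dW'_t,\qquad \beta_t=\chi(\vartheta W''_t),\qquad X_0=V_0=0. \tag{A.8}$$

Here $v=f^2(V)$ and $|\eta|=\lambda|(f^2)'(V)|$. All coefficients in (1.1) and (1.2) are bounded smooth functions of $(V,\vartheta W'')$ with bounded derivatives. So these models lie in $\mathcal P(K_0)$ for an absolute constant $K_0$, and $\lambda=0$ gives $\eta\equiv0$.

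By Doob's inequality, $\sup_t|V_t|\le1$ with probability at least $1-C(\vartheta^2+\lambda^2)$. On this event,

$$U\ge\lambda^2/C. \tag{A.9}$$

Let $P_\lambda$ be the law of the observations under (A.8). Let $Q_\lambda$ be their law in the discrete model

$$\Delta_i^nX=n^{-1/2}f(\tilde V_{i-1})\epsilon_i,\qquad \tilde V_i=\tilde V_{i-1}+\vartheta W''_{(i-1)/n}\Delta^n_iX+\lambda\Delta^n_iW',\qquad\tilde V_0=0, \tag{A.10}$$

where the $\epsilon_i$ are independent standard normal variables, independent of $(W',W'')$.

*Step 1: reduction to the discrete model.* We claim that, with an absolute constant $C$,

$$\|P_\lambda-Q_\lambda\|_{TV}\le C(\vartheta+\lambda+n^{-1/2}). \tag{A.11}$$

Replacing $\vartheta W''$ by $\beta$ in (A.10) changes $Q_\lambda$ by at most $\mathbb P(\sup_{t\le1}|\vartheta W''_t|>1)\le\vartheta^2$, so we do this within the present step. We apply Lemma A.1 with $Y_0=(W',W'')$ and $Y_i=\Delta_i^nX$.

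The recursion for $\tilde V_i$ defines a function of $Y_0,\dots,Y_i$. Under (A.8),

$$V_{i/n}-\tilde V_i=\int_0^{i/n}(\beta_s-\beta_{\underline s})\,dX_s$$

has second moment at most $C\vartheta^2/n$. The expected value of $\mathcal H$ between the centred normal laws with standard deviations $f(V_{i/n})$ and $f(\tilde V_i)$ is therefore at most $C\vartheta^2/n$.

It remains to compare an increment under (A.8) with a normal variable. Rescale the $i$th sampling interval to $[0,1]$. Let $w$ be the resulting standard Brownian motion obtained from $W$, and keep the names $V,\beta$ for the time-changed processes. With $Z=w_1$,

$$\frac{\sqrt n\,\Delta_i^nX}{f(V_0)}=Z+\Pi,\qquad \Pi=\int_0^1\Big(\frac{f(V_\tau)}{f(V_0)}-1\Big)dw_\tau .$$

Given $Y_0$ and the past of $W$, the process $V-\lambda W'$ solves an Itô equation whose coefficient is smooth in the state with bounded derivatives. Solutions of such equations have Malliavin derivatives of all orders in every $L^p$ [16, Theorem 2.2.2]. If we condition also on the bridge $w_\tau-\tau Z$, we may thus write $\Pi=r(Z)$ for a smooth function $r$. Its derivatives at $Z$ are the derivatives of $\Pi$ along the shift $w_\tau\mapsto w_\tau+x\tau$.

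Denote derivatives along this shift by dots. Then

$$\dot V_\tau=n^{-1/2}\int_0^\tau\beta\big(f'(V)\dot V\,dw+f(V)\,ds\big),$$

$$\ddot V_\tau=n^{-1/2}\int_0^\tau\beta\big((f'(V)\ddot V+f''(V)\dot V^2)\,dw+2f'(V)\dot V\,ds\big).$$

By the Burkholder and Gronwall inequalities, $V_\tau-V_0$, $\dot V_\tau$ and $\ddot V_\tau$ have $L^p$ norms at most $C_p(\vartheta+\lambda)n^{-1/2}$. Differentiating $\Pi$ in the same way gives

$$\|r(Z)\|_p+\|r'(Z)\|_p+\|r''(Z)\|_p\le C_p(\vartheta+\lambda)n^{-1/2}. \tag{A.12}$$

Let $R=1+2\sqrt{\log n}$, and let $\varphi$ be the standard normal density. For large $n$ we have $1/\varphi\le n^3$ on $[-R,R]$. Sobolev's inequality on this interval and (A.12) with $p=12$ show that, outside an event of probability $Cn^{-2}$,

$$\sup_{|z|\le R}\big(|r(z)|+|r'(z)|\big)\le\frac1{2R}.$$

When this bound holds, $z\mapsto z+r(z)$ is increasing on $[-R,R]$. By a change of variables, the Hellinger affinity between the law of $Z+r(Z)$ and $\mathcal N(0,1)$ is then at least $\int_{-R}^R\sqrt{\varphi\,\varphi_r}$, where $\varphi_r(z)=\varphi(z+r(z))(1+r'(z))$. Both $\varphi$ and $\varphi_r$ have mass at least $1-2n^{-2}$ on $[-R,R]$. On this interval,

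$$(\sqrt{\varphi_r}-\sqrt\varphi)^2\le C\big((1+z^2)r^2+r'^2\big)\varphi .$$

So (A.12) bounds the expected value of $\mathcal H$ by $C((\vartheta+\lambda)^2/n+n^{-2})$. By convexity and the triangle inequality for $\sqrt{\mathcal H}$, the same bound holds for $\mathbb E\mathcal H_i$. Lemma A.1 now gives (A.11).

*Step 2: comparison of the discrete models.* We claim that

$$\|Q_\lambda-Q_0\|_{TV}\le C_\vartheta(\sqrt n\,\lambda^2+n^{-1/6}). \tag{A.13}$$

Let $k\sim n^{2/3}$ be a multiple of $8$, and let $h=k/n$. Divide the sample into blocks of $k$ steps, continuing (A.10) to complete the last one. Following an idea of Gloter and Jacod [4], we reveal the latent process $\tilde V$ at the end of each block.

We also reveal most of $W''$. Split each block into eight equal parts, and let $\psi=(\psi_1,\dots,\psi_8)$ be the tent functions of height $\frac12(h/8)^{1/2}$ supported on these parts. By Lévy's construction, $W''=W^\circ+G^\top\psi$ on the block. The vectors $G$ of different blocks are independent, standard normal in $\mathbb R^8$, and independent of the process $W^\circ$.

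In Lemma A.1 we take $Y_0=W^\circ$, and we let $Y_j$ consist of the price increments in block $j$ and the final value of $\tilde V$ in that block. In the rest of this step, constants may depend on $\vartheta$ and, polynomially, on $\sup|W^\circ|$. This supremum has moments bounded uniformly in $n$, because $W^\circ$ is a conditional expectation of $W''$.

Fix a block, condition on $W^\circ$ and on the initial value $\tilde V_0$, and count steps from the start of the block. Write $x_1,\dots,x_k$ for the price increments, and let $g_i=\lambda\omega_i$, where $\omega_i$ is the increment of $W'$ over the first $i$ steps. Then

$$\tilde V_i=\tilde V_0+\vartheta\sum_{j\le i}W^\circ_{(j-1)/n}x_j+G^\top S_i+g_i,\qquad S_i=\vartheta\sum_{j\le i}\psi\Big(\frac{j-1}n\Big)x_j .$$

Put $S=S_k$ and

$$G'=G+g_kS/|S|^2 .$$

This shift absorbs the unspanned shock at the end of the block: $\tilde V_k$ is a function of $(x,G')$ which does not involve $g$. It is therefore enough to compare the laws of $(x,G')$.

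For fixed $x$ and $g$, the map $G\mapsto G'$ is a translation. So the density of $(x,G')$ given $g$ is

$$p(x,G';g)=\prod_{l=1}^8\varphi(G_l)\prod_{i=1}^k\frac{\sqrt n}{f(\tilde V_{i-1})}\,\varphi\Big(\frac{\sqrt n\,x_i}{f(\tilde V_{i-1})}\Big),\qquad G=G'-g_kS/|S|^2 .$$

With $y=\lambda^2$, the unconditional density is $p_y=\mathbb E\,p(\cdot\,;\sqrt y\,\omega)$. For fixed $(x,G')$ with $S\neq0$, the function $p$ is smooth in $g$ with bounded derivatives. The heat equation gives

$$\partial_yp_y=\tfrac12\mathbb E\big[p(\cdot\,;\sqrt y\,\omega)(L_1^2+L_2)\big],$$

where $L_1$ and $L_2$ are the first two derivatives of $\log p$ in the direction of an independent copy $\omega'$ of $\omega$. With $\pi=\omega'_kS/|S|^2$,

$$L_1=\pi^\top G+\sum_i\ell_i'\,\omega'_{i-1}-\pi^\top\sum_i\ell_i'S_{i-1},\qquad L_2=-|\pi|^2+\sum_i\ell_i''\,(\omega'_{i-1}-\pi^\top S_{i-1})^2 .$$

Here $\ell_i'=(f'/f)(\tilde V_{i-1})(\epsilon_i^2-1)$ and $|\ell_i''|\le C(1+\epsilon_i^2)$.

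Let $\mathcal S=\{|S|\ge h^{5/4}\}$, which is a condition on $x$ only. By the Cauchy–Schwarz inequality,

$$\int_{\mathcal S}\frac{(\partial_yp_y)^2}{p_y}\le\frac14\,\mathbb E\big[(L_1^2+L_2)^21_{\mathcal S}\big], \tag{A.14}$$

where the expectation refers to the model with $\lambda=\sqrt y$.

We next bound the probability that $S$ is small. Replace $f(\tilde V_{j-1})$ by $f(\tilde V_0)$ in the increments $x_j$ defining $S$. This gives a Gaussian vector $S^*$ with eight independent components whose variances are of order $h^2$. Since $\|\tilde V_j-\tilde V_0\|_8\le Ch^{1/2}$, the Burkholder inequality gives $\|S-S^*\|_8\le Ch^{3/2}$. For $z\ge h^{1/4}$ it follows that

$$\mathbb P(|S|\le zh)\le Cz^8+C(h^{1/2}/z)^8\le Cz^8 .$$

Hence $\mathbb P(\mathcal S^c)\le Ch^2$ and $\mathbb E[(h/|S|)^51_{\mathcal S}]\le C$. As $\omega'$ is independent of $S$, we get $\|\pi1_{\mathcal S}\|_5\le Ch^{-1/2}$.

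The $\ell_i'$ are martingale differences, and $k\asymp h^{-2}$. For every $p$ we therefore have

$$\|\omega_i'\|_p\le C_ph^{1/2},\qquad\|S_i\|_p\le C_ph,\qquad \Big\|\sum_i\ell_i'\omega'_{i-1}\Big\|_p\le C_ph^{-1/2},\qquad\Big\|\sum_i\ell_i'S_{i-1}\Big\|_p\le C_p .$$

Hölder's inequality yields $\|L_11_{\mathcal S}\|_4\le Ch^{-1/2}$ and $\|L_21_{\mathcal S}\|_2\le C(h^{-1}+kh)\le Ch^{-1}$. So (A.14) is at most $Ch^{-2}$, uniformly in $y\le1$.

Integrating $\partial_y\sqrt{p_y}$ over $[0,\lambda^2]$ on $\mathcal S$, and adding the mass of $\mathcal S^c$ under both laws, gives

$$\mathcal H(p_{\lambda^2},p_0)\le C(\lambda^4h^{-2}+h^2).$$

There are at most $2/h$ blocks, and $h^{-3}\asymp n$. Lemma A.1 now proves (A.13).

*Step 3: choice of the constants.* Take $\lambda_n^2=r_0n^{-1/2}$. By (A.11) and (A.13),

$$\limsup_{n\to\infty}\|P_{\lambda_n}-P_0\|_{TV}\le C\vartheta+C_\vartheta r_0 .$$

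Given $\varepsilon$, choose first $\vartheta$ and then $r_0$ so small that this bound and the exceptional probability in (A.9) are both below $\varepsilon/2$ for large $n$. The theorem follows with $r=r_0/C$. ∎
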